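\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,cite}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Ph}{\hat{P}}
\newcommand{\Pb}{\bar{P}}
\newcommand{\pt}{\tilde{p}}
\newcommand{\eqRef}[1]{eq.~(\ref{#1})}
\newcommand{\secRef}[1]{section~\ref{#1}}

\title{Parton-Shower Variations with Bounded Weights\\
at Near-Optimal Statistical Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shower uncertainties for LHC analyses are routinely obtained by attaching alternative weights to one nominal event sample. The variance of these weights can grow exponentially with the number of branchings, and changes of recoil scheme are out of their reach. We present a veto algorithm that represents $K$ showers in a single sample, exactly to all orders, with weights between $0$ and $K$. We prove that the number of events it needs is within a factor $K^{8/(H-1)}$ of the minimum over all schemes that reproduce the shower histories exactly, where $H$ is the headroom of the trial function. This factor is independent of the length of the shower and of the size of the variations. For scale variations of a shower with $N$ branchings, the cost grows at most as $\sqrt{N}$. For $d$ simultaneous linear kernel variations we obtain an $N^{d/2}$ upper bound, and a matching lower bound in the non-degenerate case. A second version of the algorithm gives exact, bounded weights for showers with different ordering variables, recoil schemes and cutoffs, at a statistical cost arbitrarily close to the optimum. All results are analytic.
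\end{abstract}

\tableofcontents

\section{Introduction}

The size of a simulated collider sample is often limited by the detector simulation. It is therefore valuable to obtain many theory variations from the same events. For parton showers, Giele, Kosower and Skands proposed doing this by reweighting each accepted and rejected trial of the veto algorithm~\cite{GKS}. Mrenna and Skands proved the prescription to all orders and implemented it in PYTHIA~\cite{MS}, in parallel with work in HERWIG~\cite{Bellm} and SHERPA~\cite{BSS}. The idea has since been carried over to hadronization~\cite{Bierlich,Assi} and to multiparton interactions and colour reconnection~\cite{Pabst}.

These methods generate events with one nominal setting, which has two consequences. First, each weight is a product of many factors and can fluctuate without bound. The available remedies include capping the variation~\cite{MS}, which changes the distribution being simulated, and enlarging the trial function~\cite{MS,Bellm}, which only reduces the noise from rejected trials. Resampling~\cite{OPS} equalizes the weights of one target distribution, and ARCANE reweighting~\cite{ARCANE} averages weights over generator pathways that lead to the same event. To our knowledge, none of these has a guarantee on the cost of a set of shower variations. Second, the varied shower must fit inside the nominal one. Lower cutoffs cannot be reached~\cite{Pabst}, and different recoil strategies were left as an open problem in~\cite{MS}.

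In this paper, we determine the least possible statistical cost of a set of shower variations, and give an algorithm that attains it to any prescribed accuracy without evaluating a Sudakov integral. Two of its ingredients are standard. Sampling from a mixture bounds the weights~\cite{Hesterberg,Veach,KP}, and the best sampling density for several known targets is their root sum of squares (see the review~\cite{LM}). For a shower, however, the target densities are not known. The veto algorithm only supplies noisy estimates, and their noise can itself grow exponentially with the length of the evolution. Our main result is that the resulting loss is nevertheless bounded uniformly in that length.

We also show how to pool showers that differ in their ordering variables, recoil maps and cutoffs. This gives the generalization asked for in~\cite{MS}, again with bounded weights and near-optimal statistical cost.

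\section{Method}

In \secRef{sec:cost} we define the statistical cost of a variation, derive a lower bound valid for every exact scheme, and evaluate the cost of standard reweighting. The new algorithm is given in \secRef{sec:pooled} and compared with the lower bound in \secRef{sec:opt}. Sections~\ref{sec:muR} and~\ref{sec:kernel} apply it to renormalization-scale and splitting-kernel variations. Ordering and recoil variations are treated in \secRef{sec:recoil}.

We consider $K$ showers, $k=0,\ldots,K-1$, with $k=0$ the nominal one. Their kernels $P_k(t,z)$ are non-negative and may depend arbitrarily on the Born event and on all earlier branchings. The variable $z$ includes the azimuth and the choice of channel. Born events $\Phi_0$ are unweighted, with normalized density $B$. Until \secRef{sec:recoil}, the showers share their kinematics and a trial function $\Ph$ with headroom $H>1$,
\begin{equation}
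a_k \equiv P_k/\Ph \le 1/H \qquad \text{for all } k~. \label{eq:headroom}
\end{equation}
We assume that the evolution ends after finitely many trials.

\subsection{Cost of the Standard Veto Algorithm \label{sec:cost}}

A \emph{history} $h$ consists of a Born event and the accepted branchings $x_i=(t_i,z_i)$, $i=1,\ldots,n$. Its density in shower $k$ is
\begin{equation}
p_k(h) = B(\Phi_0)\prod_{i=1}^n P_k(x_i)\,\exp\left(-\int_h P_k\right)~. \label{eq:history}
\end{equation}
Here $\int_h$ denotes $\int dt\,dz$ from the starting scale to the cutoff, with the integrand evaluated on the state that $h$ has reached at $t$. A \emph{record} $\omega$ contains the rejected trials $y_j$ as well. Its density is
\begin{equation}
\pt_k(\omega) = B\prod_i P_k(x_i)\prod_j(\Ph-P_k)(y_j)\,e^{-\int_h\Ph} = c(\omega)\,L_k~,
\qquad
L_k=\prod_{\rm acc}a_k\prod_{\rm rej}(1-a_k)~, \label{eq:record}
\end{equation}
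where $c(\omega)$ does not depend on $k$. The ratio $\pt_k/p_k$ is the normalized density of a Poisson process of rate $\Ph-P_k$ along $h$. Integrating out the rejected trials thus returns $p_k$. The weight of~\cite{GKS,MS} is $L_k/L_0$, applied to events from shower $0$. We shall repeatedly use the following identity for a Poisson process of rate $\nu$, which is obtained by summing over the number of points:
\begin{equation}
\Big\langle\prod_j f(y_j)\Big\rangle=\exp\int\nu\,(f-1)~. \label{eq:poisson}
\end{equation}

By a \emph{scheme} we mean any procedure that outputs a random set of events $h_i$ with weights $w_{i,k}$. The events may be correlated and the weights may be negative, so resampling and additive weight corrections are included. The scheme is \emph{exact} if $\av{\sum_i w_{i,k}O(h_i)}=\int p_k\,O$ for all $k$ and all bounded observables $O$. We define the \emph{cost} of variation $k$ as
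\begin{equation}
C_k=\av{\text{number of events}}\,\Big\langle\sum_i w_{i,k}^2\Big\rangle~. \label{eq:cost}
\end{equation}
This is the number of stored events per effective event. A dedicated unweighted run has $C_k=1$, while $K$ separate runs of equal size have $C_k=K$. If the detector simulation adds independent noise of variance $\sigma^2$ to each event, a sample of mean size $N_{\rm ev}$ acquires a variance $\sigma^2C_k/N_{\rm ev}$ from it.

Let $q(h)$ be the mean density of events in an exact scheme. The mean weight of the events at $h$ must be $p_k/q$, so $\av{\sum_i w_{i,k}^2}\ge\int p_k^2/q$. For any positive numbers $\lambda_k$, the Cauchy--Schwarz inequality then gives
\begin{equation}
\sum_k\lambda_k^2C_k~\ge~\int q\,\int\frac{\sum_k\lambda_k^2p_k^2}{q}~\ge~F^2~,
\qquad
F\equiv\int dh\,\Big(\sum_k\lambda_k^2p_k^2\Big)^{1/2}~. \label{eq:lower}
\end{equation}
Equality holds for $q\propto(\sum_k\lambda_k^2p_k^2)^{1/2}$ with weights $p_k/q$. This is the known optimum for several targets~\cite{LM}, and $\ln F$ is essentially Sibson's information radius of order two~\cite{Sibson}. If $\sum_k\lambda_k=1$, comparing the 1-norm and the 2-norm in $k$ shows that $K^{-1/2}\le F\le1$.

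Standard reweighting has $q\propto p_0$. Jensen's inequality then gives $C_k\ge\int p_k^2/p_0\ge\exp\int p_k\ln(p_k/p_0)$. For a rescaled coupling, $P_k=\rho P_0$, we have $\ln(p_k/p_0)=n\ln\rho-(1-1/\rho)\int_hP_k$. In shower $k$, both $n$ and $\int_hP_k$ average to the mean number of branchings $N_k$. Hence
\begin{equation}
C_k\ge\exp\left[N_k\left(\ln\rho-1+1/\rho\right)\right]~. \label{eq:nogo}
\end{equation}
The bracket is positive for $\rho\neq1$. No choice of headroom, and no improvement of the weights on a given nominal sample, can remove this exponential growth. For independent emissions, whose kernels do not depend on the history, \eqRef{eq:poisson} gives the cost of the standard weights exactly:
\begin{equation}
C_k=\exp\int\left[\frac{(P_k-P_0)^2}{P_0}+\frac{(P_k-P_0)^2}{\Ph-P_0}\right]~. \label{eq:standard}
\end{equation}
The second term is the noise from rejected trials. At fixed headroom, it too is proportional to the length of the shower.

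\subsection{Veto Algorithm with Pooled Variations \label{sec:pooled}}

By \eqRef{eq:nogo}, the distribution of the events has to change. Assign to each shower a share $\lambda_k>0$, with $\sum_k\lambda_k=1$, and proceed as follows.
\begin{enumerate}
\item Pick a shower $j$ with probability $\lambda_j$. Evolve the event with the ordinary veto algorithm for $P_j$, using the common trial function $\Ph$.
\item Starting from $L_k=1$ for all $k$, multiply $L_k$ by $a_k$ at each accepted trial and by $1-a_k$ at each rejected one.
\item When the evolution ends, keep the event with probability
\begin{equation}
P_{\rm keep}=\frac{G}{\sum_k\lambda_kL_k}~,\qquad G=\Big(\sum_k\lambda_k^2L_k^2\Big)^{1/2}~.
\end{equation}
\item Give a kept event the weights $w_k=L_k/G$. Normalize histograms to the number of events generated, including those discarded in step 3.
\end{enumerate}
Steps 1 and 2 need the same kernel evaluations as standard reweighting. Step 3 takes place before hadronization and detector simulation, and $K^{-1/2}\le P_{\rm keep}\le1$.

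The proof of exactness is short. By \eqRef{eq:record}, step 1 produces records with density $c\sum_k\lambda_kL_k$, and step 3 turns this into $c\,G$. Multiplying by $w_k$ gives $c\,L_k=\pt_k$, whose integral over the rejected trials is $p_k$. Every shower is therefore reproduced to all orders, with its own Sudakov factors and with $\av{w_k}=1$, where discarded events count as zero. No kernel needs to be supported inside another.

The weights of every kept event lie on an ellipsoid,
\begin{equation}
\sum_k\lambda_k^2w_k^2=1~,\qquad\text{so that}\qquad 0\le w_k\le1/\lambda_k~. \label{eq:ellipsoid}
\end{equation}
The fraction of events kept is
\begin{equation}
A=\int d\omega\,\Big(\sum_k\lambda_k^2\pt_k^2\Big)^{1/2}~, \label{eq:A}
\end{equation}
and $C_k=A\av{w_k^2}$. From \eqRef{eq:ellipsoid} and $\av{w_k}=1$ we obtain
\begin{equation}
C_k\le A/\lambda_k~,\qquad \sum_k\lambda_k^2C_k=A^2~. \label{eq:pooledcost}
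\end{equation}
With equal shares, no weight exceeds $K$, and the algorithm never needs more stored events than $K$ separate runs.

We add two remarks. First, the cancellation of statistical errors between nearby variations survives. Since $G\ge\lambda_0L_0$,
\begin{equation}
A\av{(w_k-w_0)^2}\le\frac{1}{\lambda_0}\int d\omega\,\frac{(\pt_k-\pt_0)^2}{\pt_0}~,
\end{equation}
and the integral is the value of the same quantity for standard reweighting. Second, a shower with enhanced rare splittings~\cite{HSS,Lonnblad} can be included as one of the $K$ members. This combines biasing with variations while preserving \eqRef{eq:ellipsoid}.

\subsection{Proof of Optimality \label{sec:opt}}

Equation~(\ref{eq:pooledcost}) would saturate the lower bound if $A$ were equal to $F$. The two differ because $A$ involves the rejected trials, whose noise is exponentially large in \eqRef{eq:standard}. Our main result is that, for any kernels satisfying \eqRef{eq:headroom} and any shares,
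\begin{equation}
\boxed{~F^2~\le~A^2~\le~K^{8/(H-1)}\,F^2~.} \label{eq:main}
\end{equation}
A headroom $H=1+8\ln K/\epsilon$ thus brings the algorithm within a factor $e^\epsilon$ of the best exact scheme, however long the shower and however large the variations. The reason is that the rejected trials are noisy only on histories along which two showers differ strongly. On such histories one of the two is typically negligible already.

The first inequality follows from eqs.~(\ref{eq:lower}) and (\ref{eq:pooledcost}). For $H\le9$, the second follows from $A\le1$ and $F^2\ge1/K$. We therefore take $H>9$, set $s=4/(H-1)<1$, and proceed in four steps.

\paragraph{The mixture is itself a shower.}
Let $p_k(h;t)$ be \eqRef{eq:history} restricted to scales above $t$, and define
\begin{equation}
\Pb(t,z)=\frac{\sum_k\lambda_k\,p_k(h;t)\,P_k(t,z)}{\sum_k\lambda_k\,p_k(h;t)}~,
\end{equation}
with $\Pb=0$ if the denominator vanishes. This kernel depends only on earlier branchings, and $\Pb\le\Ph/H$. As $t$ decreases, the denominator starts at $B$, is multiplied by $\Pb$ at each branching, and decays at the rate $\int dz\,\Pb$ in between. Hence $\bar p=\sum_k\lambda_kp_k$ is given by \eqRef{eq:history} with kernel $\Pb$. (This is the innovation theorem for point processes~\cite{Bremaud}.)

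\paragraph{Integrating out the rejected trials.}
At fixed $h$, let $\av{\cdot}_h$ denote the average over a Poisson process of rate $\Ph-\Pb$. Relative to this process, the rejected trials of shower $k$ have density
\begin{equation}
R_k=e^{\int_h(P_k-\Pb)}\prod_j\frac{\Ph-P_k}{\Ph-\Pb}(y_j)~,
\qquad\text{with}\qquad
\av{R_k^2}_h=\exp\int_h\frac{(P_k-\Pb)^2}{\Ph-\Pb}
\end{equation}
by \eqRef{eq:poisson}. Since $(\sqrt{P_k}+\sqrt{\Pb})^2\le4\Ph/H$ and $\Ph-\Pb\ge(1-1/H)\Ph$, the last exponent is at most $sD_k$, where
\begin{equation}
D_k(h)=\int_h\left(\sqrt{P_k}-\sqrt{\Pb}\right)^2~.
\end{equation}
Concavity of the square root now gives
\begin{equation}
A=\int dh\,\Big\langle\Big(\sum_k\lambda_k^2p_k^2R_k^2\Big)^{1/2}\Big\rangle_h
\le\int dh\,\Big(\sum_k\lambda_k^2p_k^2\,e^{sD_k}\Big)^{1/2}~. \label{eq:jensen}
\end{equation}

\paragraph{An auxiliary shower absorbs the noise.}
Let $p_k^*$ be \eqRef{eq:history} with kernel $\sqrt{P_k\Pb}$. As a distribution of histories, it satisfies $\int p_k^*\le1$. Comparing prefactors and exponents shows that $p_k\,\bar p\,e^{D_k}=(p_k^*)^2$, an identity familiar from the theory of Hellinger processes~\cite{JS}. Since $\lambda_kp_k\le\bar p$, it follows that
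\begin{equation}
\lambda_k^2p_k^2\,e^{D_k}\le\lambda_k\,(p_k^*)^2~. \label{eq:absorb}
\end{equation}

\paragraph{Interpolation.}
By \eqRef{eq:absorb}, each term of the sum in \eqRef{eq:jensen} is at most $(\lambda_k^2p_k^2)^{1-s}\,[\lambda_k(p_k^*)^2]^s$. We apply H\"older's inequality to the sum over $k$, and then to the integral over $h$:
\begin{equation}
A\le F^{1-s}\left[\int dh\,\Big(\sum_k\lambda_k(p_k^*)^2\Big)^{1/2}\right]^s
\le F^{1-s}\Big(\sum_k\sqrt{\lambda_k}\Big)^s\le F^{1-s}K^{s/2}~.
\end{equation}
Finally $F^{-s}\le K^{s/2}$, so $A\le K^sF$. This proves \eqRef{eq:main}.

\paragraph{All variations at once.}
Equation~(\ref{eq:main}) concerns a weighted sum of costs, but it implies a statement about each of them. Take any exact scheme with finite costs $C_k'$, and any $\eta>0$. Then there are shares for which
\begin{equation}
C_k\le(1+\eta)\,K^{8/(H-1)}\,C_k'\qquad\text{for every }k~. \label{eq:dominate}
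\end{equation}
To see this, regard $A^2$ as a function of $\mu_k=\lambda_k^2$. We may drop the normalization of the shares, since the costs and eqs.~(\ref{eq:lower}) and (\ref{eq:main}) are unaffected by a common rescaling. The function $A^2$ is homogeneous of degree one, and differentiating \eqRef{eq:A} gives $C_k=\partial A^2/\partial\mu_k$. Maximize $\ln A^2+(\eta/K)\sum_k\ln\mu_k$ on the simplex $\sum_k\mu_kC_k'=1$. The logarithms force the maximum into the interior, where
\begin{equation}
\frac{C_k}{A^2}+\frac{\eta}{K\mu_k}=\xi\,C_k'
\end{equation}
for a Lagrange multiplier $\xi$. Multiplying by $\mu_k$ and summing gives $\xi=1+\eta$, so $C_k\le(1+\eta)A^2C_k'$. Equation~(\ref{eq:lower}) gives $F^2\le\sum_k\mu_kC_k'=1$, and \eqRef{eq:dominate} follows from \eqRef{eq:main}.

If the competing scheme reproduces the full record densities $\pt_k$, then \eqRef{eq:lower} holds with $A$ in place of $F$, and the factor $K^{8/(H-1)}$ drops out of \eqRef{eq:dominate}. This applies to standard reweighting with the same trial function, which the pooled algorithm can therefore match at any headroom.

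\paragraph{The form of the exponent is sharp.}
Take independent emissions with kernel $P$ in $K$ disjoint regions, each with $N$ expected emissions. Let shower $k$ multiply $P$ by $1-\delta$ in region $k$ only, and use $\Ph=HP$ and equal shares. Reweighting histories generated with $P$ by the exact density ratio costs $e^{N\delta^2}$, so $KF^2\le e^{N\delta^2}$.

Let $X_k$ be the standard weights of these showers relative to $P$. They are independent, and $KA^2=\langle\sqrt{Y}\rangle^2$ with $Y=\sum_kX_k^2/K$. Send $\delta\to0$ at fixed $v=N\delta^2H/(H-1)=\frac14\ln K$. Equation~(\ref{eq:poisson}) gives $\av{X_k^2}=e^v$ and $\av{X_k^4}\to e^{6v}=Ke^{2v}$. Thus $\av{Y}=e^v$, and $\av{Y^2}<2e^{2v}$ for small $\delta$. H\"older's inequality, $\langle\sqrt{Y}\rangle^2\ge\av{Y}^3/\av{Y^2}$, yields
\begin{equation}
A^2/F^2\ge\tfrac12\,e^{v/H}=\tfrac12\,K^{1/(4H)}~.
\end{equation}
The dependence on $(\ln K)/H$ in \eqRef{eq:main} is therefore real, although we have not optimized the constant $8$.

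\subsection{Renormalization-Scale Variations \label{sec:muR}}

The bound $C_k\le K$ is weak when many nearby variations are requested. Consider kernels $P_\theta$ with $\mu_R=2^\theta p_\perp$ and $-1\le\theta\le1$, with or without the compensation term of~\cite{MS}. Suppose that, for all $\theta$, \eqRef{eq:headroom} holds, $|\partial_\theta\ln P_\theta|\le\delta$, and the mean number of branchings is at most $N$. We show that, for any number of values $\theta_k$ and equal shares,
\begin{equation}
\frac1K\sum_kC_k~\le~S~\le~1+\delta\sqrt{\frac{NH}{H-1}}~,
\qquad S\equiv\int d\omega\,\max_k\pt_k~. \label{eq:sqrtN}
\end{equation}
The quantity $S$ is known in coding theory as the Shtarkov sum~\cite{Shtarkov}.

The mean cost is $KA^2$. The first inequality follows from $\sum_k\pt_k^2\le(\max_k\pt_k)\sum_k\pt_k$ and Cauchy--Schwarz. For the second, we integrate the derivative from each end of the interval and average the two results:
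\begin{equation}
\max_k\pt_k\le\frac{\pt_{\theta=-1}+\pt_{\theta=1}}{2}+\frac12\int_{-1}^1d\theta\,|\partial_\theta\pt_\theta|~.
\end{equation}
With $U=\partial_\theta\ln L_\theta$, integration over $\omega$ gives
\begin{equation}
S\le1+\frac12\int_{-1}^1d\theta\,\av{U^2}_\theta^{1/2}~. \label{eq:length}
\end{equation}
Each trial adds $\partial_\theta a/a$ to $U$ with probability $a$, and $-\partial_\theta a/(1-a)$ otherwise. Given everything that precedes it, this increment has mean zero and variance
\begin{equation}
\frac{a\,(\partial_\theta\ln a)^2}{1-a}\le a\,\delta^2\,\frac{H}{H-1}~.
\end{equation}
The increments are therefore uncorrelated and their variances add. The sum of $a$ over all trials averages to the mean number of branchings, so $\av{U^2}_\theta\le\delta^2NH/(H-1)$. This proves \eqRef{eq:sqrtN}.

The bound also controls the worst variation. A scheme that samples records from $\max_k\pt_k/S$ has $C_k'\le S$ for all $k$. By the remark following \eqRef{eq:dominate}, suitable shares then give $C_k\le(1+\eta)S$ for all $k$. None of this needs a large headroom or a cap on the variation of $\alpha_s$.

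As an example, take independent emissions with $P_\theta=(1+0.2\,\theta)P_0$, with 100 expected nominal branchings and $\Ph=2P_0$. By \eqRef{eq:standard}, standard reweighting to $\theta=\pm1$ costs $e^8\approx3000$. Here $\av{U^2}_\theta=8/(1-0.04\,\theta^2)$, so \eqRef{eq:length} gives
\begin{equation}
S\le1+\sqrt{200}\,\arcsin(0.2)<3.9
\end{equation}
for any number of variations in the interval.

\subsection{Splitting-Kernel Variations \label{sec:kernel}}

Non-singular terms enter the kernels linearly, and can be varied separately for each type of splitting. We therefore consider
\begin{equation}
P_\theta=P_0\,(1+\theta\cdot g)~,\qquad\theta\in[-1,1]^d~,\qquad\sum_{l=1}^d|g_l|\le\delta<1~,
\end{equation}
where $g$ may depend on $t$, $z$ and the history. This form also covers independent rescalings of the coupling in $d$ channels or regions. By \eqRef{eq:lower}, the least possible mean cost is $\bar C_{\min}=KF^2$ at equal shares, and the algorithm attains it up to the factor in \eqRef{eq:main}. Define
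\begin{equation}
N_+=\sup_\theta\,\langle n^{d/2}\rangle_\theta^{2/d}~,\qquad M(h)=\sum_{i=1}^ng(x_i)\,g(x_i)^T~.
\end{equation}
We show that
\begin{equation}
\frac{\av{(\det M)^{1/4}}^2}{\pi^{d/2}(1+\delta)^d}~\le~\bar C_{\min}~\le~\left(2+\frac{\delta}{1-\delta}\sqrt{\frac{2N_+}{\pi}}\right)^d~. \label{eq:twosided}
\end{equation}
The upper bound holds for any set of points $\theta_k$. The lower bound holds in the limit of a fine uniform grid, and its average is over the mixture $\bar p=2^{-d}\int d\theta\,p_\theta$.

Both bounds rest on the fact that the Sudakov exponent is linear in $\theta$, so that
\begin{equation}
-\partial_l\partial_m\ln p_\theta(h)=\sum_{i=1}^n\frac{g_l(x_i)\,g_m(x_i)}{(1+\theta\cdot g(x_i))^2}~. \label{eq:hessian}
\end{equation}

For the upper bound, let $u>0$ be a function on $[-1,1]$ with $(\ln u)''\ge-J$. Then
\begin{equation}
\max u\le u(-1)+u(1)+\sqrt{J/2\pi}\int_{-1}^1u~. \label{eq:peak}
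\end{equation}
This is clear if the maximum is at an endpoint. If it is at an interior point $\theta_*$, then $u\ge u(\theta_*)e^{-J(\theta-\theta_*)^2/2}$ on the interval. This Gaussian, multiplied by $\sqrt{J/2\pi}$, integrates to $u(\theta_*)$ over the real line. The tail beyond each endpoint contributes at most half the value of the Gaussian at that endpoint, which proves \eqRef{eq:peak}.

By \eqRef{eq:hessian}, we may apply \eqRef{eq:peak} to each coordinate in turn, with $J=n\delta^2/(1-\delta)^2$. This bounds $\max_\theta p_\theta$ by a sum of integrals over the faces of the cube. There are $\binom{d}{m}2^{d-m}$ faces of dimension $m$, each of volume $2^m$ and with coefficient $(J/2\pi)^{m/2}$. We integrate over $h$, use $\langle n^{m/2}\rangle_\theta\le N_+^{m/2}$, and sum over $m$. Since $KF^2\le\int\max_kp_k$, as in \eqRef{eq:sqrtN}, the upper bound follows.

For the lower bound, fix $h$ and let $f(\theta)=p_\theta/(2^d\bar p)$, which is a probability density on the cube. The matrix in \eqRef{eq:hessian} is at least $M/(1+\delta)^2$, so
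\begin{equation}
f(\theta+\chi/2)\,f(\theta-\chi/2)\le f(\theta)^2\exp\left(-\frac{\chi^TM\chi}{4(1+\delta)^2}\right)~.
\end{equation}
Integrating over $\theta$ and $\chi$ gives $\int f^2\ge(4\pi)^{-d/2}(1+\delta)^{-d}\sqrt{\det M}$. As the grid is refined, $\sum_kp_k^2/K\to2^d\,\bar p^2\int f^2$. Taking the square root and integrating over $h$, with Fatou's lemma, completes the proof.

Suppose that, with probability at least $1/2$, all eigenvalues of $M$ exceed a fixed multiple of $N_+$. Then both sides of \eqRef{eq:twosided} scale as $N_+^{d/2}$, and no exact scheme can improve this power. The same power appears in universal coding of independent symbols~\cite{Shtarkov,YAV}. Equation~(\ref{eq:twosided}) holds for interacting showers with a fluctuating number of branchings.

\subsection{Ordering and Recoil Variations \label{sec:recoil}}

We now let each shower have its own evolution variable, $z$ definition, recoil map, cutoff, Born density $B_k$ and trial function $\Ph_k\ge P_k$. The showers then have no histories in common. An event is now a partonic final state $\Phi$ (momenta, flavours and colours), and exactness and \eqRef{eq:lower} refer to the distribution of $\Phi$.

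We assume that each shower reaches a given $\Phi$ through a finite, possibly empty, set $\Gamma_k(\Phi)$ of allowed histories. These must be constructible, together with the Jacobians $\mathcal{J}_k$ defined by $dh=\mathcal{J}_k\,d\Phi$. Showers with invertible branching maps, such as those used with history-based merging~\cite{CKKWL}, are of this kind. Then
\begin{equation}
p_k(\Phi)=\sum_{h\in\Gamma_k(\Phi)}T_k(h)\,\Delta_k(h)~,\qquad
T_k=\mathcal{J}_k\,B_k\prod_iP_k(x_i)~,\qquad\Delta_k=e^{-\int_hP_k}~.
\end{equation}
The $T_k$ are computable, but the $\Delta_k$ are not. Simply inserting unbiased estimates of the $\Delta_k$ would bias the weights, which are non-linear in them. The remedy is to treat the history that was actually generated differently from all the others. Fix $\epsilon>0$ and proceed as follows.
\begin{enumerate}
\item Pick $j$ with probability $\lambda_j$ and run shower $j$, obtaining a history $h_*$ and a final state $\Phi$.
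\item For each $k$ and each $h\in\Gamma_k(\Phi)$, set $H_h=\max(1,\epsilon^{-1}\int_h\Ph_k)$. Generate independent Poisson \emph{probes} along $h$ at the rate $H_h\Ph_k$. Probes do not change the state.
\item On the history $h_*$ of shower $j$, and only there, delete each probe with probability $P_j/(H_h\Ph_j)$.
\item Compute
\begin{equation}
L_k=\sum_{h\in\Gamma_k(\Phi)}T_k(h)\,Z_k(h)~,\qquad Z_k(h)=\prod_{\text{probes on }h}\left(1-\frac{P_k}{H_h\Ph_k}\right)~.
\end{equation}
Then keep and weight the event as in steps 3 and 4 of \secRef{sec:pooled}.
\end{enumerate}
We claim that this is exact for every shower, that eqs.~(\ref{eq:ellipsoid}) and (\ref{eq:pooledcost}) still hold, and that
\begin{equation}
\boxed{~F^2~\le~A^2~\le~e^{\epsilon}F^2~,} \label{eq:main2}
\end{equation}
where $F$ is now built from the final-state densities $p_k(\Phi)$.

To prove this, let $r(y|\Phi)$ be the joint density of all probes before any deletion. Equation~(\ref{eq:poisson}) gives
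\begin{equation}
\av{Z_k}_r=\Delta_k~,\qquad\av{Z_k^2}_r=\Delta_k^2\,\exp\int_h\frac{P_k^2}{H_h\Ph_k}\le e^\epsilon\Delta_k^2~. \label{eq:Z}
\end{equation}
After step 3, the probes on $h_*$ form a Poisson process of rate $H_h\Ph_j-P_j$. Its density relative to the undeleted process is $Z_j/\Delta_j$. For given $j$, the joint density of $\Phi$, $h_*$ and the probes is therefore
\begin{equation}
T_j(h_*)\,\Delta_j(h_*)\times\frac{Z_j(h_*)}{\Delta_j(h_*)}\,r(y|\Phi)=T_j(h_*)\,Z_j(h_*)\,r(y|\Phi)~, \label{eq:cancel}
\end{equation}
in which the unknown Sudakov factor has cancelled. Summing over $h_*$ gives $r\,L_j$, whose integral over the probes is $p_j(\Phi)$. This is \eqRef{eq:record} with $\omega=(\Phi,y)$ and $c=r$. The proofs of exactness and of eqs.~(\ref{eq:ellipsoid}) and (\ref{eq:pooledcost}) used nothing else, so they carry over.

Minkowski's inequality and \eqRef{eq:Z} give $\av{L_k^2}_r\le e^\epsilon p_k(\Phi)^2$. Hence
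\begin{equation}
A=\int d\Phi\,\Big\langle\Big(\sum_k\lambda_k^2L_k^2\Big)^{1/2}\Big\rangle_r
\le\int d\Phi\,\Big(\sum_k\lambda_k^2\av{L_k^2}_r\Big)^{1/2}\le e^{\epsilon/2}F~,
\end{equation}
which, with \eqRef{eq:lower}, proves \eqRef{eq:main2}. Equation~(\ref{eq:dominate}) follows as before, with $e^\epsilon$ in place of $K^{8/(H-1)}$.

The number of probes per history is at most quadratic in $\int_h\Ph_k$ on average. The number of histories is small for sector showers~\cite{Sector}, but can grow factorially in general. In that case one can sample a single history per shower. For $k\ne j$, undo the branchings of $\Phi$ one at a time at random, so that each allowed history has a known probability $b_k(h|\Phi)>0$. For $k=j$, use $h_*$ and evaluate the probability $b_j(h_*|\Phi)$ that such a walk would have found it. Set $L_k=T_kZ_k/b_k$, or $L_k=0$ if the walk finds no allowed history.

Let $r$ now be the density of $K$ independent walks and their undeleted probes. It contains a factor $b_j(h_*|\Phi)$, so the joint density for given $j$ is again $r\,L_j$, as in \eqRef{eq:cancel}. This cheaper version is thus exact and obeys eqs.~(\ref{eq:ellipsoid}) and (\ref{eq:pooledcost}). We do not claim \eqRef{eq:main2} for it.

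As an example, take two showers of independent soft emissions with the same emission density but different orderings and cutoffs. Suppose that each has $m$ expected emissions in a region that the other does not fill. For $m>0$, neither can be reweighted to the other. Their densities agree on final states with no emission in these regions, which have probability $e^{-m}$, and have disjoint supports otherwise. The least mean cost is therefore
\begin{equation}
2F^2=\left[\sqrt2-(\sqrt2-1)\,e^{-m}\right]^2~,
\end{equation}
and the algorithm attains it within $e^\epsilon$. It runs from 1, when only the ordering differs, to 2, when the showers have no events in common.

\section{Summary}

We have described a veto algorithm in which all variations share in generating the events. Its weights are exact to all orders, non-negative and bounded. Its statistical cost is within a factor $K^{8/(H-1)}$ of that of any scheme that reproduces the shower histories, uniformly in the length of the shower. For scale variations, the exponential cost of reweighting a nominal sample~\cite{GKS,MS,Bellm,BSS} is replaced by a square-root growth. The lower bound also covers resampling~\cite{OPS} and exact weight redistribution~\cite{ARCANE}, so these can gain at most that factor over the pooled algorithm when they reproduce the same histories. When only the partonic final state is required, the corresponding factor is the $e^\epsilon$ of \eqRef{eq:main2}.

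The construction for ordering, recoil and cutoff variations has several precursors. Stephens and van Hameren reweighted between two shower kinematics in the region allowed by both orderings~\cite{SvH}, and translations between evolution variables were discussed in~\cite{HLS}. Showers with analytically known densities were built for reweighting in~\cite{BT,GenEvA}. The product $Z_k$ is a Poisson estimator~\cite{BPRF}. Enlarging the sample space so that estimated densities can be used without bias is the pseudo-marginal idea~\cite{AR}, which has been combined with mixture sampling in~\cite{MAE,West,Lew}. To our knowledge, the new results here are the length-independent bound of \eqRef{eq:main}, the cost laws of eqs.~(\ref{eq:sqrtN}) and (\ref{eq:twosided}) for general showers, and the exact algorithm for recoil variations with the guarantee of \eqRef{eq:main2}.

Some limitations remain. The algorithms have not been implemented, and the numbers quoted above are evaluations of formulae for a model. The kernels must be non-negative, and the nominal prediction now carries weights, with $C_0\le1/\lambda_0$. Our cost counts stored events, which is appropriate when detector simulation dominates; a larger headroom or a full sum over histories takes additional showering time. The lower bounds apply to schemes that are exact for all parton-level observables. A method tailored to one observable, or exact only after hadronization, could be cheaper. Finally, the shares in \eqRef{eq:dominate} would in practice be tuned in a warm-up run, as for multichannel integration~\cite{KP}. Exactness and eqs.~(\ref{eq:main}) and (\ref{eq:main2}) hold for any choice of shares.

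\end{document}
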